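\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Regularity for non-local, non-linear diffusion]{A regularity theory for non-local, non-linear diffusion with general jump kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K65, 35R11, 80A22}
\keywords{Non-linear diffusion, non-local evolution equations, smoothing effect, Stefan problem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\loc}{\mathrm{loc}}
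\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^N}}
\newcommand{\dt}{\partial_t}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We ask when a non-local diffusion, whose jump intensity depends on the solution, makes bounded solutions continuous. We prove continuity for a large class of measurable jump kernels. Their singularity may be arbitrarily weak, provided it is not integrable, and the non-linearity may degenerate arbitrarily fast. For two main families of radially non-increasing kernels in the framework of Karch, Kassmann and Krupski, this gives a necessary and sufficient condition for the smoothing effect. The same method yields H\"older continuity for the non-local doubly non-linear equation with all exponents $p>1$, $q>0$, $0<s<1$, a statement which is false for local equations. It also shows that the optimal modulus of continuity of the temperature in the two-phase Stefan problem of order $\alpha<\min\{2,N\}$ is $|\log r|^{-N/(N-\alpha)}$.
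\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Diffusion is expected to remove discontinuities. For linear equations with measurable coefficients this is the content of the De Giorgi--Nash--Moser theory, which has a well-developed counterpart for jump processes~\cite{CCV,FK,KW}. Non-linear equations are usually treated one model at a time, by arguments adapted to the homogeneity of the non-linearity.

Karch, Kassmann and Krupski~\cite{KKK} introduced a framework which contains the fractional porous medium equation, the fractional $p$-Laplacian, their doubly non-linear combinations, and operators whose order depends on the solution. They solved the Cauchy problem and observed that a smoothing effect cannot hold throughout their class, since it contains the zero kernel. In this paper we identify a single mechanism which produces smoothing in such generality, and we determine its exact strength in the Stefan problem.

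\subsection*{Statement of the problem}
Fix $M>0$, $p>1$ and $\alpha\in(0,p)$, and let $Q_r=(-r^\alpha,0)\times B_r$. We study functions $u:(-1,0)\times\X\to[-M,M]$ which solve
\begin{equation}\label{eq:main}
 \dt u+\Lap_uu=g\quad\text{in }Q_1,
\end{equation}
where
\[
 (\Lap_uu)(t,x)=\int_\X\big[u(t,x)-u(t,y)\big]\rho\big(u(t,x),u(t,y);t,x,y\big)\,dy
\]
and $|g(t,x)|\le\bar g(t)$ for some $\bar g\in L^1(-1,0)$. Throughout the paper $f:\R\to\R$ is a continuous, non-decreasing function.

\begin{definition}\label{def:kernel}
We call $\rho$ a \emph{diffusive jump kernel} with respect to $f$ if the following conditions hold for $-M\le b<a\le M$ and almost every $(t,x,y)$.
\begin{description}
\item[(D1)] $\rho$ is a non-negative Borel function and $\rho(a,b;t,x,y)=\rho(b,a;t,y,x)$.
\item[(D2)] $(a-b)\rho(a,b;t,x,y)\le\bar\mu(|x-y|)$, where $\int_{|z|>r}\bar\mu(|z|)\,dz<\infty$ for all $r>0$.
\item[(D3)] For every $\omega>0$ there are $\gamma>0$ and a non-increasing function $\mu:(0,1]\to[0,\infty)$ with
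\begin{equation}\label{eq:mu}
 \int_{B_1}\mu(|z|)\,dz=\infty,\qquad\sup_{0<r\le1}r^{N+\alpha}\mu(r)<\infty,
\end{equation}
such that for $|x-y|\le1$
\begin{align*}
 (a-b)\rho(a,b;t,x,y)&\le\big[f(a)-f(b)\big]^{p-1}\mu(|x-y|)&&\text{if }f(a)-f(b)\le\omega,\\
 (a-b)\rho(a,b;t,x,y)&\ge\gamma\,\mu(|x-y|)&&\text{if }f(a)-f(b)\ge\omega.
\end{align*}
\end{description}
\end{definition}

\begin{remark}
Both $\gamma$ and $\mu$ may depend on $\omega$ in an arbitrary way. The numbers $p$ and $\alpha$ appear only in upper bounds, and they need not describe the actual growth or order of the operator. Unlike in~\cite{KKK}, the kernel does not have to be monotone in $(a,b)$, translation invariant or of order less than one.
\end{remark}

We say that $\rho$ is of \emph{power type} if it satisfies (D1) and, for some $\Lambda\ge1$ and all $a>b$,
\begin{equation}\label{eq:power}
 \frac{[f(a)-f(b)]^{p-1}}{\Lambda|x-y|^{N+\alpha}}\le(a-b)\rho(a,b;t,x,y)\le\frac{\Lambda[f(a)-f(b)]^{p-1}}{|x-y|^{N+\alpha}}.
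\end{equation}
Such kernels are diffusive, with $\mu(r)=\Lambda r^{-N-\alpha}$ and $\gamma=\Lambda^{-2}\omega^{p-1}$.

We work with \emph{entropy solutions} (Definition~\ref{def:entropy}). They include the strong solutions of~\cite{KKK} and, for kernels of power type, all bounded weak solutions (Theorem~\ref{thm:weak}). Suprema, infima and oscillations of solutions are essential ones.

\subsection*{Main results}
The first theorem is the general smoothing effect.

\begin{theorem}\label{thm:main}
Let $\rho$ be a diffusive jump kernel with respect to $f$. There is a function $\varpi$ with $\lim_{r\to0}\varpi(r)=0$ such that every entropy solution to~\eqref{eq:main} with $|u|\le M$ satisfies
\[
 \osc_{Q_r}f(u)\le\varpi(r)\quad\text{for }0<r\le\tfrac12.
\]
It depends only on $N$, the objects in Definition~\ref{def:kernel} which bound $\rho$, and the modulus of continuity of the primitive of $\bar g$.
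\end{theorem}

Our classes of kernels are preserved by translations and by the dilations $(t,x)\mapsto(R^\alpha t,Rx)$ with $R\le1$. Hence estimates of this form give interior continuity on arbitrary domains.

\begin{corollary}\label{cor:iff}
Let $\rho=\rho(a,b;|x-y|)$ be a homogeneous jump kernel in the sense of~\cite[Definition~1.1]{KKK}, non-increasing in $|x-y|$. Suppose that either
\begin{itemize}
\item[(i)] $\rho$ is decoupled, that is, $\rho=F(a,b)\,\mu(|x-y|)$, or
\item[(ii)] $\rho$ depends on $(a,b)$ only through $|a-b|$, and is non-decreasing in $|a-b|$.
\end{itemize}
Then all bounded entropy solutions to $\dt u+\Lap_uu=0$ on $(0,\infty)\times\X$ are continuous if and only if
\begin{equation}\label{eq:infinite}
 \int_\X\rho(a,b;|z|)\,dz=\infty\quad\text{for all }a\ne b.
\end{equation}
In that case the solutions constructed in~\cite{KKK} for $u_0\in L^1(\X)\cap L^\infty(\X)$ are uniformly continuous on $[t_0,\infty)\times\X$ for each $t_0>0$. The modulus depends only on $\rho$, $t_0$ and $\|u_0\|_\infty$.
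\end{corollary}

For kernels of power type we get a H\"older estimate whenever $f$ is \emph{quasisymmetric}. This means that $f$ is strictly increasing and, for some $D\ge1$,
\begin{equation}\label{eq:qs}
 \frac1D\le\frac{f(a+h)-f(a)}{f(a)-f(a-h)}\le D\quad\text{for all }a\in\R,\ h>0.
\end{equation}

\begin{theorem}\label{thm:holder}
Let $\rho$ be of power type, let $f$ be quasisymmetric and let $\bar g\in L^\kappa(-1,0)$ with $\kappa>1$. Every entropy solution to~\eqref{eq:main} with $|u|\le M$ satisfies
\[
 \osc_{Q_r}u\le Cr^\beta\quad\text{for }0<r\le\tfrac12.
\]
Here $\beta=\beta(N,\alpha,p,\Lambda,D,\kappa)>0$, and $C$ depends also on $f$, $M$ and $\|\bar g\|_\kappa$.
\end{theorem}

The main example is the doubly non-linear equation
\begin{equation}\label{eq:dnl}
 \dt\big(|v|^{q-1}v\big)+\int_\X|v(x)-v(y)|^{p-2}\big[v(x)-v(y)\big]K(t,x,y)\,dy=0,
\end{equation}
where $K$ is measurable, $\alpha=sp$ and
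\begin{equation}\label{eq:K}
 K(t,x,y)=K(t,y,x),\qquad\Lambda^{-1}\le K(t,x,y)|x-y|^{N+\alpha}\le\Lambda.
\end{equation}

\begin{corollary}\label{cor:dnl}
Let $p>1$, $q>0$ and $s\in(0,1)$ be arbitrary. Let $v$ be a locally bounded, possibly sign-changing, local weak solution to~\eqref{eq:dnl}. If the tail
\[
 t\mapsto\int_\X|v(t,y)|^{p-1}(1+|y|)^{-N-sp}\,dy
\]
is in $L^1_\loc$, then $v$ is continuous. If it is in $L^\kappa_\loc$ for some $\kappa>1$, then $v$ is locally H\"older continuous.
\end{corollary}

Without~\eqref{eq:qs} there may be no H\"older estimate, even for $f(u)$. Consider the two-phase Stefan problem with enthalpy $u$ and temperature $f(u)$,
\begin{equation}\label{eq:stefan}
 \dt u+\int_\X\big[f(u(x))-f(u(y))\big]K(x,y)\,dy=0\quad\text{in }Q_1,
\end{equation}
where $f$ is Lipschitz-continuous, $f=0$ on $[-1,1]$ and $\Lambda^{-1}\le f'\le\Lambda$ elsewhere.

\begin{theorem}\label{thm:stefan}
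Let $0<\alpha<\min\{2,N\}$ and let $K=K(x,y)$ satisfy~\eqref{eq:K}. Every weak solution to~\eqref{eq:stefan} with $|u|\le M$ satisfies
\begin{equation}\label{eq:upper}
 \osc_{Q_r}f(u)\le C(N,\alpha,\Lambda,M)\,|\log r|^{-\frac N{N-\alpha}}\quad\text{for }0<r\le\tfrac12.
\end{equation}
This estimate is optimal at every scale. Namely, let $f(a)=\sgn(a)(|a|-1)_+$. For every $r\in(0,\frac12]$ the equation $\dt u+(-\Delta)^{\alpha/2}f(u)=0$ has a weak solution on $(-1,0)\times\X$, depending on $r$, such that $|u|\le2$ and
\begin{equation}\label{eq:lower}
 \osc_{Q_r}f(u)\ge c(N,\alpha)\,|\log r|^{-\frac N{N-\alpha}},\qquad c(N,\alpha)>0.
\end{equation}
\end{theorem}

\subsubsection*{Strategy of the proofs of Theorems~\ref{thm:main} and~\ref{thm:holder}}
Both follow from the barrier estimate of Theorem~\ref{thm:barrier}. If the points where $u$ is nearly maximal lose mass at a rate $2S(t)$, then the supremum of $u$ drops by $\int S\,dt$, up to explicit errors. We prove this by a De Giorgi iteration for the first powers $(u-k(t))_+$, in which the non-linearity does not affect the time derivative. No Sobolev inequality is used. The superlinear gain comes from the observation that a harmful jump has both of its ends in the same small level set. The supremum and the infimum can then be moved by the same amount on one and the same time scale. Obtaining a common time scale is the obstacle met by the usual intrinsic scaling.

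\subsubsection*{Strategy of the proof of Theorem~\ref{thm:stefan}}
If the oscillation of the temperature hardly decreases at some scale, then one phase has small capacity. The other phase is then close to all its points and melts or freezes it quickly, which uses up enthalpy. Lemma~\ref{lem:scale} quantifies this, and we sum over all scales. The lower bound comes from a ball of ice melting at a prescribed speed.

\subsection*{Scope of the results}
\subsubsection*{Known results}
Continuity for linear elliptic equations with weakly singular kernels is studied in~\cite{KM,JKW}. For non-local equations of porous medium and fast diffusion type we refer to~\cite{AC,PQR1,PQR2,KLP1,Li}, and for the parabolic fractional $p$-Laplacian to~\cite{Liao1,Liao2}. These non-linear results concern kernels of a fixed positive order.

The present knowledge on equation~\eqref{eq:dnl} is surveyed by Savchenko, Skrypnik and Yevgenieva~\cite{SSY}; see also~\cite{AM}. The most delicate cases are the two mixed regimes, where~\cite{SSY} proves continuity if
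\[
 q<p-1,\quad p<2,\quad sp+N(p-2)>0,
\]
or if
\[
 q>p-1,\quad p>2,\quad sqp+N(p-q-1)>0.
\]
For local equations with measurable coefficients, the corresponding thresholds with $s=1$ are real. Cassanello, Henriques, Kurki Sch\"atzler and Liao~\cite{CHKL} construct bounded discontinuous solutions beyond them.

Continuity of the temperature in the non-local Stefan problem is due to Athanasopoulos, Caffarelli and Milakis~\cite{AC,ACM}. Kim, Lee and Prasad~\cite{KLP2} obtain a logarithmic modulus for its degenerate version. For moduli in the classical problem see~\cite{CF,BKU}.

Several of our tools have predecessors. The use of the interaction between high and low values in a De Giorgi argument comes from Caffarelli, Chan and Vasseur~\cite{CCV}. A barrier driven by an ordinary differential equation was used by Silvestre~\cite{Sil} for equations in non-divergence form. Time-dependent corrections which absorb tails appear in~\cite{KW,Liao2}, and a related propagation of positivity is used in~\cite{Liao3,SSY}. Our treatment of weak solutions follows Alt and Luckhaus~\cite{AL} and Carrillo~\cite{Car}.

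\subsubsection*{New results}
Theorem~\ref{thm:main} needs neither a fixed positive order nor matching growth bounds for the non-linearity. It applies to the doubly non-linear, convex and variable-order operators proposed in~\cite{KKK}, under the assumptions listed in Section~\ref{sec:examples}. Corollary~\ref{cor:dnl} shows that the thresholds of the local theory have no non-local counterpart. Theorem~\ref{thm:stefan} determines the exponent of the logarithm in the non-local Stefan problem.

\subsubsection*{Potential extensions}
Condition~\eqref{eq:infinite} alone does not imply continuity for arbitrary kernels (Proposition~\ref{prop:jump}). Our counterexample has order greater than one, and we do not know whether assumptions (i) and (ii) can be dropped from Corollary~\ref{cor:iff}. We also leave open the optimal modulus in the Stefan problem for $p\ne2$, for time-dependent kernels, and for $N=1\le\alpha$.

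\subsection*{Outline}
Section~\ref{sec:entropy} is devoted to the notions of solution and Section~\ref{sec:barrier} to the barrier estimate. Theorems~\ref{thm:main} and~\ref{thm:holder} and Corollary~\ref{cor:dnl} are proved in Section~\ref{sec:continuity}, and Theorem~\ref{thm:stefan} in Section~\ref{sec:stefan}. Section~\ref{sec:examples} contains examples and the proof of Corollary~\ref{cor:iff}.

\section{Entropy solutions}\label{sec:entropy}

In this section and the next one, $\rho$ is any kernel satisfying (D1). We formulate everything in $Q_1$, but any other cylinder may take its place. We often omit the variable $t$ and the differentials.

\subsection*{Definitions of solutions}
The \emph{flux} from $x$ to $y$ is
\[
 J(t,x,y)=\big[u(t,x)-u(t,y)\big]_+\,\rho\big(u(t,x),u(t,y);t,x,y\big).
\]
Thus $J(x,y)>0$ implies $u(x)>u(y)$. By symmetry, $\iint\psi\,\Lap_uu$ is formally equal to
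\[
 \langle J,\psi\rangle=\iiint J(t,x,y)\big[\psi(t,x)-\psi(t,y)\big]\,dx\,dy\,dt.
\]
Suppose that $\varphi\ge0$ and $J|\varphi(x)-\varphi(y)|$ is integrable. Let $\chi$ take values in $[0,1]$ and be, for each $t$, a non-decreasing function of $u$. Then
\begin{equation}\label{eq:split}
 \langle J,\chi\varphi\rangle=\iiint J\big[\chi(x)-\chi(y)\big]\varphi(x)+\iiint J\chi(y)\big[\varphi(x)-\varphi(y)\big].
\end{equation}
The first integrand is non-negative and the second has an integrable majorant independent of $\chi$. Hence~\eqref{eq:split} is well-defined in $(-\infty,\infty]$. By the Fatou lemma, it is lower semicontinuous under pointwise convergence of $\chi$.

\begin{definition}\label{def:entropy}
A bounded measurable function $u$ is an \emph{entropy solution} to~\eqref{eq:main} if the following holds. For every Lipschitz function $\varphi\ge0$ with compact support in $Q_1$, the function $J|\varphi(x)-\varphi(y)|$ is integrable and
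\begin{equation}\label{eq:entropy}
 \langle J,\one_{\{u>k\}}\varphi\rangle\le\iint(u-k)_+\dt\varphi+g\one_{\{u>k\}}\varphi\quad\text{for all }k\in\R.
\end{equation}
The same is required of $-u$, with the source $-g$ and the flux $J(t,y,x)$.
\end{definition}

\begin{remark}\label{rem:sym}
The function $-u$ solves~\eqref{eq:main} with the kernel $\rho(-a,-b;t,x,y)$. All our hypotheses are preserved if $f$ is replaced by $a\mapsto-f(-a)$. Every upper bound for solutions therefore has a corresponding lower bound.
\end{remark}

\begin{remark}\label{rem:strong}
The strong solutions of~\cite{KKK} belong to $W^{1,1}_\loc\big([0,\infty),L^1(\X)\big)$, and their flux is integrable over $(0,T)\times\R^{2N}$. Multiplying the equation by $\one_{\{u>k\}}\varphi$ gives equality in~\eqref{eq:entropy}, so they are entropy solutions.
\end{remark}

\begin{definition}
Let $\rho$ be of power type and $s=\alpha/p$. A bounded measurable function $u$ is a \emph{weak solution} to~\eqref{eq:main} if $f(u)\in L^p_\loc\big((-1,0),W^{s,p}_\loc(B_1)\big)$ and
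\begin{equation}\label{eq:weak}
 \langle J,\psi\rangle=\iint u\,\dt\psi+g\psi\quad\text{for all }\psi\in C_c^\infty(Q_1).
\end{equation}
\end{definition}

By the H\"older inequality, $\langle J,\psi\rangle$ converges absolutely and is continuous in the norm of $L^p(W^{s,p})$ for $\psi$ supported in a fixed compact subset of $Q_1$. By mollification, \eqref{eq:weak} extends to compactly supported $\psi\in L^p(W^{s,p})$ such that $\psi$ and $\dt\psi$ are bounded. We call such functions \emph{admissible}.

\subsection*{Weak solutions are entropy solutions}

\begin{lemma}\label{lem:chain}
Let $u$ be a weak solution and $v=f(u)$. Let $H$ be Lipschitz and non-decreasing, and let $\mathcal H'=H\circ f$. For every admissible $\varphi\ge0$ we have
\[
 \langle J,H(v)\varphi\rangle\le\iint\mathcal H(u)\dt\varphi+gH(v)\varphi.
\]
\end{lemma}

\begin{proof}
We use $\psi_h(t)=\frac1h\int_t^{t+h}H(v)\varphi$ in~\eqref{eq:weak}. Since $\mathcal H$ is convex,
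\[
 \iint u\,\dt\psi_h=\iint\frac{u(t-h)-u(t)}h\,\mathcal H'(u(t))\varphi(t)
 \le\iint\mathcal H(u(t))\frac{\varphi(t+h)-\varphi(t)}h.
\]
As $h\to0^+$, we have $\psi_h\to H(v)\varphi$ in $L^p(W^{s,p})$ and boundedly almost everywhere. The claim follows.
\end{proof}

\begin{theorem}\label{thm:weak}
If $\rho$ is of power type, then every weak solution is an entropy solution.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:sym} it suffices to prove~\eqref{eq:entropy}. We may change $f$ outside the range of $u$, so we assume that $f^{-1}(\{f(k)\})=[k_-,k_+]$ is bounded. Put $\chi_+=\one_{\{u>k_+\}}$ and $\chi_-=\one_{\{u\ge k_-\}}$. In Lemma~\ref{lem:chain} we let $H$, with $0\le H\le1$, tend pointwise to the indicator of $(f(k),\infty)$ or of $[f(k),\infty)$. Lower semicontinuity of~\eqref{eq:split} gives
\[
 n_\pm(\varphi):=\iint\big((u-k_\pm)_+\dt\varphi+g\chi_\pm\varphi\big)-\langle J,\chi_\pm\varphi\rangle\ge0.
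\]
Hence $J[\chi_\pm(x)-\chi_\pm(y)]\varphi(x)$ is integrable and $n_\pm$ are non-negative Radon measures. If $k=k_+$, we are done.

Let $k<k_+$ and $Z=\{k_-\le u\le k_+\}$. By~\eqref{eq:power} there is no flux between two points of $Z$. So each jump from or into $Z$ changes the value of $\chi_-$ or of $\chi_+$. Since $J|\varphi(x)-\varphi(y)|$ is also integrable, the function
\[
 G(t,x)=\one_Z(t,x)\Big(g(t,x)+\int_\X\big[J(t,y,x)-J(t,x,y)\big]dy\Big)
\]
is given by absolutely convergent integrals and belongs to $L^1_\loc(Q_1)$. For measurable $Z'\subset Z$ we have
\begin{equation}\label{eq:G}
 \iint_{Z'}G\varphi=\iint_{Z'}g\varphi-\langle J,\one_{Z'}\varphi\rangle.
\end{equation}
Therefore $z=(u-k_-)_+-(u-k_+)_+$ satisfies $\dt z=G-n_-+n_+\le G+n_+$ in distributions.

We mollify this inequality and multiply it by $\beta'$ of the mollified $z$, where $\beta$ is smooth and $0\le\beta'\le1$. In the limit, $\dt\beta(z)\le\beta'(z)G+n_+$. Next we let $\beta'$ tend pointwise to the indicator of $(k-k_-,\infty)$ and get
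\[
 \dt\big[(u-k)_+-(u-k_+)_+\big]\le G\one_{\{u>k\}}+n_+.
\]
By the definition of $n_+$ and by~\eqref{eq:G} with $Z'=Z\cap\{u>k\}$, this is~\eqref{eq:entropy}.
\end{proof}

\subsection*{Moving levels}

\begin{lemma}\label{lem:moving}
Let $u$ be an entropy solution and $0<T<1$. Let $\eta\ge0$ be Lipschitz with compact support in $B_1$. Let $\ell$ be absolutely continuous on $[-T,0]$, and suppose that $u\le\ell(-T)$ on $(-T,0)\times\supp\eta$. Then
\begin{multline*}
 \int\big(u(\tau)-\ell(\tau)\big)_+\eta+\int_{-T}^\tau\iint_{u(y)\le\ell<u(x)}J\eta(x)\\
 \le\int_{-T}^\tau\int_{u>\ell}(g-\ell')\eta+\int_{-T}^\tau\iint_{u(y)>\ell}J\big[\eta(y)-\eta(x)\big]
\end{multline*}
at every Lebesgue point $\tau\in(-T,0)$ of $t\mapsto u(t)\in L^1(B_1)$.
\end{lemma}

\begin{proof}
Let $H_n$ be smooth and non-decreasing, with $H_n=0$ on $(-\infty,0]$ and $H_n=1$ on $[\frac1n,\infty)$. Let $\psi\ge0$ be Lipschitz and supported in $[-T,\tau]$. By approximation in $W^{1,1}$ with respect to time, we may use $\varphi=\psi(t)H_n'(k-\ell(t))\eta(x)$ in~\eqref{eq:entropy}. We integrate in $k$ and use the identities
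\[
 \int(u-k)_+H_n''(k-\ell)\,dk=\int\one_{\{u>k\}}H_n'(k-\ell)\,dk=H_n(u-\ell).
\]
Letting $n\to\infty$, we obtain by lower semicontinuity
\[
 \langle J,\one_{\{u>\ell\}}\psi\eta\rangle\le\iint(u-\ell)_+\psi'\eta+(g-\ell')\one_{\{u>\ell\}}\psi\eta.
\]
Now we let $\psi$ increase to $\one_{(-T,\tau)}$ through piecewise linear functions and use~\eqref{eq:split}. There is no contribution from $t=-T$, because $(u-\ell(t))_+\le|\ell(t)-\ell(-T)|$ on $\supp\eta$.
\end{proof}

\section{Barrier estimate}\label{sec:barrier}

All upper bounds in this paper come from the next theorem. Notice that it assumes no lower bound for the flux between points where $u>c$.

\begin{theorem}\label{thm:barrier}
Let $u$ be an entropy solution, $0<T<1$, $0<r\le\frac12$ and $c<b$. Suppose that $u\le b$ in $(-T,0)\times B_{2r}$. Let $m>0$ and non-negative $S,I\in L^1(-T,0)$ be such that, almost everywhere for $t\in(-T,0)$:
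\begin{description}
\item[(B1)] if $x,y\in B_{2r}$ and $u(x)>u(y)>c$, then
\[
 J(x,y)\le m\,r^\alpha\big[f(u(x))-f(u(y))\big]^{p-1}|x-y|^{-N-\alpha};
\]
\item[(B2)] if $x\in B_{7r/4}$ and $u(x)>c$, then $\int_{u(y)\le c}J(x,y)\,dy\ge2S(t)$;
\item[(B3)] if $x\in B_{7r/4}$ and $u(x)>c$, then $\bar g(t)+\int_{|y|\ge2r}J(y,x)\,dy\le I(t)$.
\end{description}
Then, with $C_0=C_0(N,\alpha,p)$, almost everywhere in $(-T,0)\times B_r$ we have
\[
 u(t,x)\le\max\Big\{c,\;b-\int_{-T}^tS\Big\}+2\int_{-T}^0I+C_0\,mT\big[f(b)-f(c)\big]^{p-1}.
\]
\end{theorem}

\begin{proof}
A dilation of the space variable multiplies $J$ by $r^N$ and reduces the claim to $r=1$. We may assume that $f(b)>f(c)$, since otherwise we replace $f(a)$ by $f(a)+\epsilon a$ and let $\epsilon\to0$. Put
\[
 \Theta=m\big[f(b)-f(c)\big]^{p-1},\qquad\delta(x,y)=\frac{f(u(x))-f(u(y))}{f(b)-f(c)}.
\]
For the pairs in (B1) we have $0\le\delta\le1$ and
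\begin{equation}\label{eq:Jdelta}
 J(x,y)\le\Theta\,\delta(x,y)^{p-1}|x-y|^{-N-\alpha}.
\end{equation}
Let $C_1=2\cdot8^{N+\alpha}|B_2|$, $\tilde I=I+C_1\Theta$ and $h=C_2\Theta T$, with $C_2$ to be chosen. For $j\ge0$ define
\begin{gather*}
 k_j(t)=\max\Big\{c,\;b-\int_{-T}^tS\Big\}+2\int_{-T}^t\tilde I+h(1-2^{-j}),\qquad r_j=1+2^{-j},\\
 A_j(t)=\{x\in B_{r_j}:u(t,x)>k_j(t)\},\qquad Y_j=\operatorname*{ess\,sup}_{-T<t<0}|A_j(t)|.
\end{gather*}
Let $\nu=\min\{1,\frac{p-\alpha}N\}$ and $\Gamma=\max\{2^{N+\alpha+1},2^{(p+1)/\nu}\}$. It suffices to prove that
\begin{equation}\label{eq:Y}
 Y_j\le|B_2|\,\Gamma^{-j}\quad\text{for all }j\ge0.
\end{equation}
This is clear for $j=0$. Assume it for all indices up to $j$. Choose $0\le\zeta\le1$ with $\zeta=1$ on $B_{r_{j+1}}$, $\zeta=0$ outside $B_{r_j-2^{-j-2}}$ and $|\nabla\zeta|\le2^{j+2}$. Let $\eta=\zeta^p$.

\smallskip\emph{Step 1: the flux from outside $B_{r_j}$.}
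Let $y\in A_j$ and $\eta(y)>0$. If $x\in B_{r_i}\setminus B_{r_{i+1}}$ with $i<j$ and $J(x,y)>0$, then $x\in A_i$ and $|x-y|\ge2^{-i-3}$. By (B3), \eqref{eq:Jdelta} and the induction hypothesis,
\begin{equation}\label{eq:inflow}
 \bar g+\int_{|x|\ge r_j}J(x,y)\,dx\le I+\Theta\sum_{i<j}2^{(i+3)(N+\alpha)}Y_i\le\tilde I.
\end{equation}

\emph{Step 2: one level.}
Fix a Lebesgue point $\tau$ and an absolutely continuous function $\ell\ge k_j$. Then $\ell\ge c$ and $\ell(-T)\ge b$. Write
\[
 a_\ell(t)=\int_{u>\ell}\eta,\qquad\mathcal D_\ell=\int_{-T}^\tau\iint_{u(y)\le\ell<u(x)}J\eta(x),
\]
and
\[
 X=\int_{-T}^\tau\iint_{A_j\times A_j}J\big[\eta(y)-\eta(x)\big]_+<\infty.
\]
Consider a pair which contributes positively to the last integral in Lemma~\ref{lem:moving}. Then $y\in A_j$. If $x\in B_{r_j}$, then $x\in A_j$ as well, because $u(x)>u(y)$. The remaining $x$ are covered by~\eqref{eq:inflow}. In particular $\mathcal D_\ell$ is finite. By (B2) we have $\frac12\mathcal D_\ell\ge\int_{-T}^\tau Sa_\ell$, and so
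\begin{equation}\label{eq:level}
 \int\big(u(\tau)-\ell(\tau)\big)_+\eta+\tfrac12\mathcal D_\ell\le\int_{-T}^\tau(\tilde I-S-\ell')\,a_\ell\,dt+X.
\end{equation}

\emph{Step 3: averaging over levels.}
For $\ell=k_j$ we have $\ell'\ge2\tilde I-S$, so the right-hand side of~\eqref{eq:level} is at most $X-\int_{-T}^\tau\tilde Ia_{k_j}$. For $\ell=\max\{k_j,\xi\}$ with a constant $\xi\in[c,b]$ we have $\ell'\ge-S$, so it is at most $X+\int_{-T}^\tau\tilde Ia_{k_j}$.

We average the second inequality with respect to the probability measure $df(\xi)/[f(b)-f(c)]$ on $[c,b]$ and add the first one. A pair $x,y\in A_j$ is counted in $\mathcal D_{\max\{k_j,\xi\}}$ exactly when $u(y)\le\xi<u(x)$. Hence
\begin{equation}\label{eq:averaged}
 \int\big(u(\tau)-k_j(\tau)\big)_+\eta+\frac12\int_{-T}^\tau\iint_{A_j\times A_j}J\delta\,\eta(x)\le2X.
\end{equation}

\emph{Step 4: conclusion.}
By convexity, $(a+d)^p\le(1-\sigma)^{1-p}a^p+\sigma^{1-p}d^p$ for $a,d\ge0$ and $0<\sigma<1$. Where $J>0$ we have $\delta>0$. Taking $\sigma$ to be a small multiple of $\delta$, we get
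\[
 \big[\eta(y)-\eta(x)\big]_+\le\tfrac14\delta\,\eta(x)+C\delta^{1-p}|\zeta(x)-\zeta(y)|^p.
\]
The first term is absorbed by the left-hand side of~\eqref{eq:averaged}. For the second we use~\eqref{eq:Jdelta} and the bound $\int_A|x-y|^{p-\alpha-N}dy\le C|A|^\nu$, valid for $A\subset B_2$ and $x\in B_2$. This gives
\[
 \frac h{2^{j+1}}|A_{j+1}(\tau)|\le C\Theta2^{jp}\int_{-T}^\tau\iint_{A_j\times A_j}|x-y|^{p-\alpha-N}\le C\Theta T2^{jp}Y_j^{1+\nu}.
\]
Since $\Gamma^\nu\ge2^{p+1}$, we conclude that $Y_{j+1}\le CC_2^{-1}\Gamma^{-j}$ with $C=C(N,\alpha,p)$. A sufficiently large $C_2$, independent of $j$, yields~\eqref{eq:Y} for $j+1$.
\end{proof}

\section{Continuity of solutions}\label{sec:continuity}

From now on $v=f(u)$.

\subsection*{General jump kernels}
The function $\mu$ need not have any scaling property. The next lemma selects radii at which it has the one required in (B1).

\begin{lemma}\label{lem:radii}
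Let $\mu$ be as in \textup{(D3)}, extended by zero, and let $m(r)=\int_{|z|>4r}\mu(|z|)\,dz$. There are arbitrarily small $r>0$ such that
\[
 \mu(\sigma)\le C(N,\alpha)\,m(r)\,r^\alpha\sigma^{-N-\alpha}\quad\text{for }0<\sigma\le4r.
\]
\end{lemma}

\begin{proof}
Let $r_*\le\frac18$. By~\eqref{eq:mu}, the supremum of $\sigma^{N+\alpha}\mu(\sigma)$ over $(0,8r_*]$ is positive and finite. Choose $r\le r_*$ such that the value at $\sigma=8r$ is at least half of it. Then $\mu(\sigma)\le2(8r/\sigma)^{N+\alpha}\mu(8r)$ for $\sigma\le4r$. By monotonicity, $|B_{8r}\setminus B_{4r}|\,\mu(8r)\le m(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\omega>0$ and take $\gamma$ and $\mu$ from (D3). Let $\epsilon\in(0,\omega]$ be chosen below. Pick $h>0$ such that $f$ varies by at most $\epsilon$ on subintervals of $[-M,M]$ of length at most $h$. We claim that for every $R\le\frac12$ there is $R'\in(0,R)$, independent of $u$, with the following property. If
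\[
 -M\le a\le u\le b\le M\ \text{ in }Q_R\qquad\text{and}\qquad f(b)-f(a)\ge4\omega,
\]
then $\osc_{Q_{R'}}u\le b-a-h/2$. This can happen at most $4M/h$ times in succession. We thus obtain a radius $r$, independent of $u$, with $\osc_{Q_r}v\le4\omega$, which proves the theorem.

To prove the claim, take $r\le R/4$ from Lemma~\ref{lem:radii} and put
\[
 T=\frac{2^{N+3}h}{\gamma\,m(r)},\qquad v_*=\frac{f(a)+f(b)}2,\qquad\pi(A)=\int_{A\setminus B_{2r}}\mu(2|y|)\,dy.
\]
By~\eqref{eq:mu}, $T\to0$ as $r\to0$, so we may assume $T\le R^\alpha$. The measure $\pi$ has total mass $2^{-N}m(r)$. Replacing $u$ by $-u$ if necessary, we have
\begin{equation}\label{eq:half}
 \int_{-T}^{-T/2}\pi\big(\{v(t)\le v_*\}\big)\,dt\ge2^{-N-2}m(r)T.
\end{equation}
We apply Theorem~\ref{thm:barrier} with $c=b-h>a$. Since $f(b)-f(c)\le\epsilon\le\omega$, condition (D3) and Lemma~\ref{lem:radii} give (B1) with $m=Cm(r)$.

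Let $x\in B_{7r/4}$ and $u(x)>c$. If $2r\le|y|\le\frac12$ and $v(y)\le v_*$, then $u(y)<c$, $v(x)-v(y)\ge\omega$ and $|x-y|\le2|y|$. Hence $J(x,y)\ge\gamma\mu(2|y|)$. So (B2) holds with $S(t)=\frac\gamma2\pi(\{v(t)\le v_*\})$, and $\int_{-T}^{-T/2}S\ge h$ by~\eqref{eq:half}.

If $2r\le|y|<R$, then $J(y,x)\le\epsilon^{p-1}\mu(|x-y|)$ and $|x-y|\ge r/4$. By Lemma~\ref{lem:radii} we have $\int_{|z|>r/4}\mu\le Cm(r)$. For $|y|\ge R$ we use (D2). Thus (B3) holds with
\[
 I=\bar g+C\epsilon^{p-1}m(r)+\int_{|z|>R/2}\bar\mu(|z|)\,dz.
\]
We conclude that in $(-T/2,0)\times B_r$
\[
 u\le b-h+\frac{C\epsilon^{p-1}}\gamma h+2T\int_{|z|>R/2}\bar\mu(|z|)\,dz+2\int_{-T}^0\bar g,
\]
where $C=C(N,\alpha,p)$. We fix $\epsilon$ such that $C\epsilon^{p-1}\le\gamma/4$, and this determines $h$. Then we take $r$ so small that the last two terms add up to at most $h/4$. Any $R'$ with $Q_{R'}\subset(-T/2,0)\times B_r$ has the claimed property.
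\end{proof}

\subsection*{Kernels of power type}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\epsilon,\lambda,r_0\in(0,\frac14]$ and $\theta>0$ be chosen below. By~\eqref{eq:qs}, the increment of $f$ over either half of an interval lies between $\frac1{1+D}$ and $\frac D{1+D}$ times the increment over the whole interval. Hence there is $\sigma=\sigma(\epsilon,D)\le\frac12$ such that, for all $a<b$ and $h=\sigma(b-a)$,
\begin{equation}\label{eq:ends}
 \max\big\{f(b)-f(b-h),\;f(a+h)-f(a)\big\}\le\epsilon\big[f(b)-f(a)\big].
\end{equation}
Starting from $[a_0,b_0]=[-M,M]$, we construct nested intervals $[a_j,b_j]$ of length $2M(1-\sigma/2)^j$. With the notation
\[
 h_j=\sigma(b_j-a_j),\quad\omega_j=f(b_j)-f(a_j),\quad r_j=r_0\lambda^j,\quad T_j=\theta h_jr_j^\alpha\omega_j^{1-p},
\]
they will satisfy
\begin{equation}\label{eq:induction}
 a_{j+1}\le u\le b_{j+1}\quad\text{in }(-T_j/2,0)\times B_{r_j}.
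\end{equation}
Each interval will share an endpoint with the preceding one, so that $\omega_j/(1+D)\le\omega_{j+1}\le\omega_j$. Consequently
\begin{equation}\label{eq:times}
 \tfrac12\lambda^\alpha\le T_{j+1}/T_j\le\lambda_1:=\lambda^\alpha(1+D)^{p-1}.
\end{equation}
We require $\lambda_1^{1-1/\kappa}\le\frac12$ and $T_0<1$. The theorem follows from~\eqref{eq:induction} and the first inequality in~\eqref{eq:times}.

Suppose that $[a_i,b_i]$ have been constructed for $i\le j$. Then $a_j\le u\le b_j$ in $(-T_j,0)\times B_{2r_j}$. Replacing $u$ by $-u$ if necessary, we assume that $v\le v_*=f(b_j)-\omega_j/2$ on at least half of $(-T_j,-T_j/2)\times B_{r_j}$. We apply Theorem~\ref{thm:barrier} with $c=b_j-h_j$ and $m=\Lambda r_j^{-\alpha}$. By~\eqref{eq:ends} we have $f(c)\ge v_*+\omega_j/4$. So (B2) holds with
\[
 2S(t)=\Lambda^{-1}(\omega_j/4)^{p-1}(3r_j)^{-N-\alpha}\big|\{v(t)\le v_*\}\cap B_{r_j}\big|.
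\]
We fix $\theta=\theta(N,\alpha,p,\Lambda)$ such that $\int_{-T_j}^{-T_j/2}S\ge h_j$.

Let $x\in B_{7r_j/4}$, $u(x)>c$ and $|y|\ge2r_j$, so that $|x-y|\ge|y|/8$. Put $r_{-1}=\infty$. If $|y|<r_{j-1}$, then $v(y)-v(x)\le\epsilon\omega_j$. If $r_i\le|y|<r_{i-1}$ with $i<j$, then $v(y)-v(x)\le\omega_i\le(1+D)^{j-i}\omega_j$. Summing a geometric series with ratio $\lambda_1$, we get (B3) with
\[
 I=\bar g+Cr_j^{-\alpha}\omega_j^{p-1}(\epsilon^{p-1}+\lambda_1).
\]
Therefore in $(-T_j/2,0)\times B_{r_j}$ we have
\[
 u\le b_j-h_j+C\theta(\epsilon^{p-1}+\lambda_1)h_j+2\|\bar g\|_\kappa T_j^{1-1/\kappa},\qquad C=C(N,\alpha,p,\Lambda).
\]
We choose $\epsilon$ and $\lambda$ such that $C\theta(\epsilon^{p-1}+\lambda_1)\le\frac14$. Since $T_j^{1-1/\kappa}\le2^{-j}T_0^{1-1/\kappa}$ and $h_j\ge2^{-j}h_0$, a small $r_0$ makes the last term at most $h_j/4$ for all $j$. We obtain~\eqref{eq:induction} with $[a_{j+1},b_{j+1}]=[a_j,b_j-h_j/2]$.
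\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dnl}]
The function $f(a)=\sgn(a)|a|^{1/q}$ is quasisymmetric. Indeed, by homogeneity it suffices to take $h=1$ in~\eqref{eq:qs}. The quotient is then positive and continuous in $a$, and it tends to $1$ as $|a|\to\infty$.

After a translation and a dilation, we may assume that the closure of $(-1,0)\times B_2$ lies in the domain of the equation. The bounded function $u=|v|^{q-1}v\one_{B_2}$ is a weak solution to~\eqref{eq:main}, with a kernel of power type and the source
\[
 g(t,x)=\int_{|y|\ge2}\big[\Phi(v(x))-\Phi(v(x)-v(y))\big]K(t,x,y)\,dy,\qquad\Phi(z)=|z|^{p-2}z.
\]
For $x\in B_1$, $|g|$ is bounded by a constant plus a multiple of the tail. We now apply Theorems~\ref{thm:weak}, \ref{thm:main} and~\ref{thm:holder}, and note that $f$ is locally H\"older continuous.
\end{proof}

\section{Optimal modulus in the Stefan problem}\label{sec:stefan}

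In this section $p=2$, $g=0$ and
\[
 \E(v,\psi)=\frac12\iint\big[v(x)-v(y)\big]\big[\psi(x)-\psi(y)\big]K(x,y)\,dx\,dy,
\]
so that $\langle J,\psi\rangle=\int\E(v,\psi)\,dt$. If $F,G\ge0$ and $FG=0$, then
\begin{equation}\label{eq:disjoint}
 \E(F,G)=-\iint F(y)G(x)K(x,y)\,dx\,dy\le0.
\end{equation}

\subsection*{Upper bound}
We need a cut-off function adapted to $K$.

\begin{lemma}\label{lem:torsion}
There are $C=C(N,\alpha,\Lambda)$ and $\phi\in H^{\alpha/2}(\X)$, vanishing outside $B_{5/2}$, such that $0\le\phi\le C$, $\phi\ge1/C$ on $B_2$, and
\[
 \E(Y,\phi)\le\int_{B_3}Y\quad\text{for all non-negative }Y\in L^\infty(\X)\cap H^{\alpha/2}(B_3).
\]
\end{lemma}

\begin{proof}
Let $\phi$ solve $\E(\phi,\psi)=\int\psi$ in the space of functions from $H^{\alpha/2}(\X)$ which vanish outside $B_{5/2}$. It is the mean exit time from $B_{5/2}$ of the jump process associated with $\E$. By Chen and Kumagai~\cite{CK}, the mean exit time from a ball of radius $R$, starting at its centre, is comparable to $R^\alpha$. This gives the pointwise bounds.

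By~\eqref{eq:disjoint}, $\E(Y,\phi)$ does not decrease if we multiply $Y$ by a cut-off function supported in $B_3$ and equal to one on $B_{11/4}$. So we may assume that $Y\in H^{\alpha/2}(\X)$. Write $Y=\min\{Y,n\phi\}+Z$, where $Z=(Y-n\phi)_+$. The first term contributes $\int\min\{Y,n\phi\}\le\int_{B_3}Y$. Since $\E(Y-n\phi,Z)\ge\E(Z,Z)$, we have
\[
 n\,\E(Z,\phi)\le\E(Y,Z)-\E(Z,Z)\le\tfrac14\E(Y,Y).
\]
It remains to let $n\to\infty$.
\end{proof}

Fix $\lambda\in(0,\frac14]$ with $\lambda^\alpha\le\frac12$. For a small $\epsilon>0$ put
\[
 \mathcal Q_0=(-1,0)\times\X,\qquad\mathcal Q_j=(-\epsilon\lambda^{\alpha j},0)\times B_{3\lambda^j}\quad(j\ge1).
\]
Let $a_j$ and $b_j$ be the infimum and the supremum of $u$ on $\mathcal Q_j$, and let $\omega_j=f(b_j)-f(a_j)$. We measure the decrease of the oscillations of the temperature and of the enthalpy by
\[
 d_j=\sum_{i=0}^j\lambda^{\alpha(j-i)}(\omega_i-\omega_{i+1}),\qquad e_j=(b_j-a_j)-(b_{j+1}-a_{j+1}).
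\]

\begin{lemma}\label{lem:scale}
There are $\epsilon$ and $C$, depending only on $N,\alpha,\Lambda$, such that
\[
 \omega_j\le Cd_j+Cd_j^{\alpha/N}e_j^{1-\alpha/N}\quad\text{for all }j\ge1.
\]
\end{lemma}

\begin{proof}
We rescale $\mathcal Q_j$ to $(-\epsilon,0)\times B_3$, so that $\mathcal Q_{j+1}\subset(-\epsilon/2,0)\times B_1$. We write $a,b,\omega$ for $a_j,b_j,\omega_j$. By Remark~\ref{rem:sym} we may assume that $f(b)\ge\omega/2$. Let $\epsilon_1<\frac18$ be a small constant, to be fixed after $\epsilon$. If $d_j\ge\epsilon_1\omega$, there is nothing to prove. Otherwise take any $d\in(d_j,\epsilon_1\omega)$.

For $t\in(-\epsilon,0)$, the distance of $v(t,y)$ from $[f(a),f(b)]$ is at most
\[
 \sum_{i<j}(\omega_i-\omega_{i+1})\one_{\{|y|\ge3\lambda^{i+1-j}\}}.
\]
Hence, with $C$ independent of $\epsilon$,
\begin{equation}\label{eq:tail}
 \int_\X\dist\big(v(t,y),[f(a),f(b)]\big)|y|^{-N-\alpha}\,dy\le Cd.
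\end{equation}

\emph{Step 1: the temperature is nearly maximal on average.}
Let $w=f(b)-v$ and $W=\int_{-\epsilon}^{-\epsilon/2}\int_{B_3}w$. We show that $W\le Cd$.

Assume $W>0$. Put $2c_1=\Lambda^{-1}5^{-N-\alpha}$ and $h=c_1W$. We apply Theorem~\ref{thm:barrier} with $r=1$, $T=\epsilon$, $m=\Lambda$ and $c=b-h$. Since $f(b)-f(c)\le\Lambda h$, we may take
\[
 S=c_1\int_{B_3}(w-\Lambda h)_+,\qquad I=C(h+d),
\]
where~\eqref{eq:tail} is used for $I$. As $\int_{-\epsilon}^{-\epsilon/2}S\ge h-C\epsilon h$, we get, for small $\epsilon$,
\[
 b_{j+1}\le b-h+C\epsilon(h+d)\le b-h/2+d.
\]
On the other hand, $f(b_{j+1})\ge f(b)-d>0$. So $b_{j+1}>1$ and $b-b_{j+1}\le\Lambda d$. It follows that $h\le Cd$.

\smallskip\emph{Step 2: the cold set is small.}
In this step the constants may depend on $\epsilon$. Let $v_*=f(b)-\omega/2\ge0$ and
\[
 z=H(v)=\min\{(v-v_*)_+,\omega/2\},\qquad E(t)=\{x\in B_2:v(t,x)\le v_*\}.
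\]
Take $\phi$ from Lemma~\ref{lem:torsion}. We have $v-v_*=z+(v-f(b))_+-(v_*-v)_+$. By~\eqref{eq:disjoint} and~\eqref{eq:tail},
\[
 \E(v,z\phi)+C\omega d\ge\E(z,z\phi)=\frac12\iint\big[z(x)-z(y)\big]^2\phi(x)K-\frac12\E\Big(\frac{\omega^2}4-z^2,\phi\Big).
\]
In $B_3$ we have $0\le\omega/2-z\le w$. So Lemma~\ref{lem:torsion} gives $\E(\omega^2/4-z^2,\phi)\le\omega\int_{B_3}w$.

We use Lemma~\ref{lem:chain} with $\varphi=\psi(t)\phi(x)$. Here $0\le\psi\le1$ is smooth, supported in $(-\epsilon,-\epsilon/2)$ and equal to one on $P=(-\frac78\epsilon,-\frac58\epsilon)$. The function $\mathcal H'=H\circ f$ is at most $\omega/2$, and it vanishes on $(-\infty,1]$ because $v_*\ge0$. Hence $|\mathcal H(u)-\mathcal H(b)|\le\Lambda\omega w$ in $B_3$. Since $\iint\dt\varphi=0$, we get $\iint\mathcal H(u)\dt\varphi\le C\omega W$.

By Step 1 and the bound $(\omega/2-z)^2\le\omega w$, these estimates yield
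\[
 \int_P\|\omega/2-z(t)\|_{H^{\alpha/2}(B_2)}^2\,dt\le C\omega d.
\]
On $E(t)$ we have $z=0$. The embedding $H^{\alpha/2}(B_2)\subset L^{2N/(N-\alpha)}(B_2)$ therefore implies
\[
 \int_P|E(t)|^{1-\alpha/N}dt\le C\,d/\omega.
\]
Consequently, on at least half of $P$ we have
\begin{equation}\label{eq:cold}
 |E(t)|\le\tfrac12|B_\delta|,\qquad\text{where }\delta=C(d/\omega)^{\frac1{N-\alpha}}.
\end{equation}
For small $\epsilon_1$ we have $\delta\le\frac14$.

\smallskip\emph{Step 3: a small cold set is heated quickly.}
Choose $c\in(a,b)$ with $f(c)=f(a)+\omega/4=v_*-\omega/4$. At the times satisfying~\eqref{eq:cold}, each $x\in B_{7/4}$ with $u(x)<c$ receives from $B_\delta(x)\setminus E(t)$ a flux of at least $\omega|B_1|\delta^{-\alpha}/(8\Lambda)$. By~\eqref{eq:tail}, the flux from such $x$ to the complement of $B_2$ is at most $C\omega$ at all times. Theorem~\ref{thm:barrier}, applied to $-u$, gives
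\[
 a_{j+1}\ge\min\big\{c,\;a+c_2\epsilon\,\omega\delta^{-\alpha}\big\}-C_3\epsilon\omega,
\]
where $c_2$ and $C_3$ do not depend on $\epsilon$. We fix $\epsilon$ such that Step 1 applies and $\Lambda C_3\epsilon\le\frac18$.

If the minimum were equal to $c$, we would have $d\ge f(a_{j+1})-f(a)\ge\omega/8$, which is false. Hence, if $\epsilon_1$ is small enough,
\[
 e_j\ge a_{j+1}-a\ge\tfrac12c_2\epsilon\,\omega\delta^{-\alpha}=C^{-1}\omega(\omega/d)^{\frac\alpha{N-\alpha}}.
\]
This means that $\omega\le Cd^{\alpha/N}e_j^{1-\alpha/N}$. We let $d$ decrease to $d_j$.
\end{proof}

\begin{proof}[Proof of estimate~\eqref{eq:upper}]
We have $\sum_je_j\le2M$ and $\sum_{j\ge2n}d_j\le C(\omega_n+\lambda^{\alpha n})\le C$. Summing Lemma~\ref{lem:scale} over $2n\le j\le3n$ and using the H\"older inequality, we get
\[
 n\,\omega_{3n}\le C\big(\omega_n+\lambda^{\alpha n}\big)^{\alpha/N}\quad\text{for }n\ge1.
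\]
Thus $x_n=n^{N/(N-\alpha)}\omega_n$ satisfies $x_{3n}\le C(x_n+1)^{\alpha/N}$. Since $\alpha<N$, this sequence is bounded along the powers of $3$. As $\omega_n$ is non-increasing, $\omega_n\le Cn^{-N/(N-\alpha)}$ for all $n\ge1$, which is~\eqref{eq:upper}.
\end{proof}

\subsection*{Lower bound}
Let $A=(-\Delta)^{\alpha/2}$. Let $X$ be the isotropic $\alpha$-stable process, with semigroup $P_s=e^{-sA}$. It is transient, and $\|P_s\|_{L^1\to L^\infty}\le Cs^{-N/\alpha}$. Let $U_R(x)$ be the probability that $X$, started at $x$, ever visits $B_R$. It is the equilibrium potential of the ball, and the formula of M.~Riesz (see~\cite{BG,Lan}) states that
\begin{equation}\label{eq:riesz}
 AU_R=\nu_R:=c_{N,\alpha}\big(R^2-|x|^2\big)^{-\alpha/2}\one_{B_R}
\end{equation}
in distributions. We set $\nu_0=0$.

\begin{proof}[Proof of estimate~\eqref{eq:lower}]
Put $\tau=r^\alpha/2$ and $L=\log(1/\tau)$, so that $L$ is comparable to $|\log r|$. For $\theta\in(0,1]$ we prescribe the ice region as the open set
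\[
 Z=\{(t,x):|x|<R(t)\},\qquad R(t)=\big(\theta\min\{|t|,1\}\big)^{1/\alpha}\one_{\{t<-\tau\}}.
\]
The function $R$ is non-increasing on $\R$. We first find the temperature and then the latent heat which produces it.

\smallskip\emph{Step 1: the temperature.}
Let
\[
 V_n(t,x)=\mathbb E_x\exp\Big(-n\int_0^\infty\one_Z(t-s,X_s)\,ds\Big),\qquad q_n=n\one_ZV_n.
\]
The integral is almost surely finite by transience. The identity
\[
 1-e^{-\int_0^\infty a}=\int_0^\infty a(s)e^{-\int_s^\infty a}\,ds
\]
and the Markov property give
\begin{equation}\label{eq:duhamel}
 1-V_n(t)=\int_{-\infty}^tP_{t-s}\,q_n(s)\,ds.
\end{equation}
In particular, $\dt V_n+AV_n=-q_n$ in distributions. The sequence $V_n$ decreases to a function $0\le V\le1$. Paths are right-continuous, so $V=0$ on $Z$.

Define $V_n^R$ and $q_n^R$ in the same way, with the cylinder $\R\times B_R$ in place of $Z$. Then $q_n^R=A(1-V_n^R)$, and $1-V_n^R$ increases to $U_R$. By~\eqref{eq:riesz}, $q_n^R\to\nu_R$ in distributions. Testing with a smooth cut-off function at scale $R$ shows that $\int q_n^R\le CR^{N-\alpha}$.

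Since $R$ is non-increasing, $V_n(t)\le V_n^{R(t)}$ and therefore $q_n(t)\le q_n^{R(t)}$. Passing to the limit, with dominated convergence in $t$, we obtain
\begin{equation}\label{eq:V}
 \dt V+AV=-q,\qquad0\le q(t,x)\le\nu_{R(t)}(x).
\end{equation}
Let $\tilde V$ be a mollification of $V$ and let $\varphi\ge0$ be a test function. We multiply the mollified equation by $\tilde V\varphi$. As $q\ge0$, we get
\[
 \iiint\big[\tilde V(x)-\tilde V(y)\big]^2\varphi(x)K\le\iint\tilde V^2(\dt\varphi-A\varphi),
\]
where $K$ is the kernel of $A$. Hence $V\in L^2_\loc(H^{\alpha/2}_\loc)$.

For $t\in(-\tau/2,0)$, formula~\eqref{eq:duhamel} yields
\[
 1-V_n(t,x)\le C\int_{-\infty}^{-\tau}|s|^{-N/\alpha}R(s)^{N-\alpha}\,ds\le C\theta^{\frac{N-\alpha}\alpha}L.
\]
We take $\theta=c_1L^{-\alpha/(N-\alpha)}$ with a small $c_1=c_1(N,\alpha)$. Then $V\ge\frac12$ on $(-\tau/2,0)\times\X$. On the other hand, $V=0$ on the non-empty open set $Z\cap Q_r$. So $\osc_{Q_r}V\ge\frac12$.

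\smallskip\emph{Step 2: the latent heat.}
We substitute $\sigma=R(s)$ and use~\eqref{eq:V} and $\alpha<2$ to get
\[
 \int_{-1}^0q(s,x)\,ds\le\frac C\theta\int_{(\theta\tau)^{1/\alpha}}^{\theta^{1/\alpha}}\one_{\{\sigma>|x|\}}\Big(1-\frac{|x|^2}{\sigma^2}\Big)^{-\alpha/2}\frac{d\sigma}\sigma\le\frac{CL}\theta.
\]
Let $\omega=c_2\theta/L$, with $c_2=c_2(N,\alpha)$ so small that $\omega\le1$ and $\omega\int_{-1}^0q\,ds\le2$. For $t\in(-1,0)$ define
\[
 u(t,x)=1+\omega V(t,x)-\omega\int_t^0q(s,x)\,ds.
\]
On $Z$ we have $V=0$ and $-1\le u\le1$. Outside $Z$ the integral vanishes, because the ice shrinks, so $u=1+\omega V$. Thus $|u|\le2$ and $f(u)=\omega V$. By~\eqref{eq:V}, $u$ is a weak solution to $\dt u+Af(u)=0$. Finally,
\[
 \osc_{Q_r}f(u)\ge\omega/2=\tfrac12c_1c_2L^{-\frac N{N-\alpha}}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Decoupled jump kernels}
In this subsection $k(t,x,y)$ is measurable, symmetric in $x$ and $y$, and bounded between two positive constants. The function $\mu$ is non-increasing, satisfies~\eqref{eq:mu}, and $\int_{|z|>1}\mu(|z|)\,dz<\infty$. For instance, $\mu(r)$ may behave like $r^{-N}/|\log r|$ near the origin.

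\begin{proposition}\label{prop:decoupled}
Let $G:\R^2\to\R$ be continuous and antisymmetric. Suppose that for $-M\le b<a\le M$ we have $0\le G(a,b)\le C[f(a)-f(b)]^{p-1}$, and that $G(a,b)>0$ if $f(a)>f(b)$. Then
\[
 \rho=\frac{G(a,b)}{a-b}\,k(t,x,y)\,\mu(|x-y|)
\]
is a diffusive jump kernel with respect to $f$.
\end{proposition}

\begin{proof}
Conditions (D1) and (D2) are immediate, and the upper bound in (D3) holds with a multiple of $\mu$. The lower bound holds because $G$ is bounded away from zero on the compact set $\{(a,b)\in[-M,M]^2:f(a)-f(b)\ge\omega\}$.
\end{proof}

\begin{remark}
The proposition covers the doubly non-linear L\'evy operator, $G=\Phi(f(a)-f(b))$, for any odd continuous $\Phi$ with $0<\Phi(z)\le Cz^{p-1}$ for $z>0$. The function $\Phi$ need not be monotone and may vanish to infinite order at zero.

It also covers the convex diffusion operator, $G=(a-b)[\phi(a)+\phi(b)]$, if $\alpha<2$ and the convex function $\phi\ge0$ has at most one zero. For $\phi(a)=|a|^n$ and $\mu(r)=r^{-N-\alpha}$, this kernel is of power type with $p=2$ and $f(a)=|a|^na$. Its solutions are then H\"older continuous by Theorem~\ref{thm:holder}.
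\end{remark}

\subsection*{Entangled jump kernels}

\begin{proposition}\label{prop:entangled}
Let $\rho=\rho_0(|a-b|,|x-y|)$ satisfy \textup{(D1)} and \textup{(D2)}, where $\rho_0$ is non-decreasing in the first variable and non-increasing in the second. Suppose that $\alpha<2$ and that $\rho_0(\omega,\cdot)$ satisfies~\eqref{eq:mu} for every $\omega>0$. Then $\rho$ is a diffusive jump kernel with $p=2$ and $f(a)=a$.
\end{proposition}

\begin{proof}
Condition (D3) holds with $\mu=\rho_0(\omega,\cdot)$ and $\gamma=\omega$.
\end{proof}

\begin{remark}
An example is the kernel of solution-dependent order
\[
 \rho=|x-y|^{-N-\Psi(|a-b|)}\one_{\{|x-y|\le1\}},
\]
where $\Psi$ is any non-decreasing function with values in $[0,\alpha]$ and $\alpha<2$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
A homogeneous jump kernel is non-negative, symmetric and continuous in $(a,b)$. For $|a|,|b|\le M$ it has a majorant $m_M(|x-y|)$ with $\int(1\wedge|z|)m_M(|z|)\,dz<\infty$. This gives (D1) and (D2). Since $\rho$ is non-increasing in $r$, it also gives $\rho(a,b;r)\le Cr^{-N-1}$ for $r\le1$.

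Assume~\eqref{eq:infinite}. For every $M$, Proposition~\ref{prop:decoupled} or~\ref{prop:entangled} applies with $p=2$, $\alpha=1$ and $f(a)=a$. By Theorem~\ref{thm:main}, entropy solutions bounded by $M$ have a common modulus of continuity on $[t_0,\infty)\times\X$. This includes the strong solutions, by Remark~\ref{rem:strong}. The solutions of~\cite{KKK} with $u_0\in L^1\cap L^\infty$ are limits in $C([0,\infty),L^1(\X))$ of strong solutions bounded by $\|u_0\|_\infty$, so they inherit the modulus.

Now suppose that the integral in~\eqref{eq:infinite} is finite for some $a>b$. In case (i) with $F(a,b)=0$, the function $b+(a-b)\one_{B_1}(x)$ has zero flux. It is therefore a discontinuous stationary entropy solution. In the remaining cases, let $u$ be the strong solution with $u_0=(a-b)\one_{B_1}$. By~\cite{KKK} we have $0\le u\le a-b$, and for such values $\rho$ has an integrable majorant. Hence $\dt u$ is bounded and $\|u(t)-u_0\|_\infty\le Ct$. So $u$ is discontinuous for small $t>0$.
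\end{proof}

The last example shows why (D3) has to compare the kernel at different levels. Let $f_1(a)=\max\{-1,\min\{a,1\}\}$ and $f_2(a)=a-f_1(a)$.

\begin{proposition}\label{prop:jump}
Let $N=1$ and $0<\alpha_1<\alpha_2-1<1$. The jump kernel of the equation
\[
 \dt u+(-\Delta)^{\alpha_1/2}f_1(u)+(-\Delta)^{\alpha_2/2}f_2(u)=0
\]
satisfies~\eqref{eq:infinite}. Nevertheless, the equation has a bounded entropy solution on $(-1,0)\times\R$ with a stationary jump.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:infinite} holds because $f_1+f_2$ is strictly increasing. Let
\[
 v_0(x)=\frac4\pi\sum_{n\ge1\text{ odd}}n^{\alpha_1-\alpha_2-1}\sin nx.
\]
Then $(-\Delta)^{\alpha_2/2}v_0=(-\Delta)^{\alpha_1/2}\sgn(\sin x)$. Since $\alpha_2-\alpha_1>1$, the function $v_0$ is Lipschitz and $|v_0(x)|\le C_*|\sin x|$. For $t<0$ the function $v=2C_*e^{-t}\sin x-v_0$ thus has the sign of $\sin x$. Hence $u=\sgn(\sin x)+v$ satisfies $f_1(u)=\sgn(\sin x)$ and $f_2(u)=v$, and it solves the equation.

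To check~\eqref{eq:entropy}, note that $v$ is Lipschitz, $\dt u$ is bounded, and the flux of order $\alpha_1<1$ is locally integrable. Moreover, $\{u>k\}=\{v>f_2(k)\}$ up to a null set. We test the equation with $H(v)\varphi$, let $H$ tend to the indicator of $(f_2(k),\infty)$, and use the lower semicontinuity of~\eqref{eq:split}. The same argument applies to $-u$.
\end{proof}

\end{document}
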